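\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\sem}{\setminus}
\newcommand{\subs}{\subseteq}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\kff}{\textnormal{\textsc{$k$-Facility Forest}}}

\title{A constant-factor approximation for connecting clients\\
to $k$ facilities with hard capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Covering a metric by $k$ tours of bounded size and connecting clients to
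$k$ facilities with hard capacities both call for a cheapest forest whose
components need at most $k$ facilities in total. We give a deterministic
polynomial-time constant-factor approximation for this problem on general
graphs. Demands and capacities are arbitrary binary integers, facilities
may have opening costs, and neither the capacities nor the bound $k$ are
violated. Earlier methods lose a logarithmic factor in the cost or a
constant factor in the number of facilities.

As consequences we obtain constant ratios for covering a metric by $k$
trees, paths, or tours of bounded size, and for choosing $m$ disjoint trees
with $q$ nodes each. We also obtain constant ratios for Generalized
Point-to-Point Connection with outliers, for Airport and Railway with at
most $k$ airports, and for multi-depot split delivery with at most $k$
vehicles.
\end{abstract}

\section{Introduction}\label{s:intro}

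Suppose that a metric must be covered by $k$ tours with at most $q$ points
each. A set $C$ of points needs $\lceil |C|/q\rceil$ tours. Joining two
sets may save a tour and never requires an additional one. Likewise, two
groups of clients that share their facilities never need more facilities
than they did apart. In both settings the bound $k$ applies to the whole
solution, so an algorithm must decide where the savings are made. We show
that it suffices to approximate the savings of a single tree.

Each node $v$ has an integer charge $b(v)$. A negative charge is a demand
and a positive charge is a free supply. Components include isolated nodes.

\begin{center}
\fbox{\begin{minipage}{0.96\textwidth}
\underline{\sc $k$-Facility Forest}\\
{\em Input:} An undirected graph $G=(V,E)$ with non-negative edge costs
$c$, integer charges $b$, a list of facilities, each located at a node and
having a positive integer capacity $u_f$, and an integer $k$.\\
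{\em Output:} A min-cost forest $F\subs E$ and a set $X$ of at most $k$
facilities such that $b(C)+u(X\cap C)\ge0$ for every component $C$ of
$(V,F)$.
\end{minipage}}
\end{center}

Here $u(X\cap C)$ is the total capacity of the members of $X$ located in
$C$. Numbers are given in binary, instances are assumed feasible, and $n$
counts the nodes and facilities. To give a facility an opening cost, move
it to a new leaf attached by an edge of that cost.

The case $k=0$ is Generalized Point-to-Point Connection (GP2P). Dynamic
programming on a random tree embedding \cite{FRT} gives ratio $O(\log n)$
for GP2P \cite{HKKN,FSS}, and the dynamic program can also count
facilities. Zhao and Xiao obtained ratio $8+\epsilon$ for GP2P \cite{ZXa},
and then a constant ratio for capacitated-cable facility location with hard
capacities \cite{ZXb}. These results allow opening costs but no bound on
the number of facilities. Adding $\opt/k$ to every opening cost gives a
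solution of cost $O(\opt)$ with $O(k)$ facilities. A similar tradeoff is
familiar from capacitated $k$-median, where each client pays for its own
connection (see \cite{DL}). To our knowledge, no constant ratio that
respects $k$ was known for {\kff}, even with equal capacities.

\begin{theorem}\label{t:main}
{\kff} admits a deterministic polynomial-time approximation with ratio
$\rho=2713$.
\end{theorem}

\noindent
{\bf From one tree to a forest.}
The gain of a tree is the number of facilities saved by buying it. We first
approximate the cheapest rooted tree with a prescribed gain
(Lemma~\ref{l:oracle}). As in the GP2P algorithm of Nutov and Vaknin
\cite{NV}, the subroutine is rooted Quota Tree on a contracted graph.

To combine such trees we use the region decomposition of Zhao and Xiao
\cite{ZXb}. We also use their method of processing the regions from the
leaves upward and turning an expensive run into a separating inequality.
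That method follows the round-or-cut approach of \cite{CFLP}. In
\cite{ZXb} each region has a known demand to serve. Here the saving
required of a region is unknown, and it may arise in many unrelated
components. We handle this by showing that a gain largely survives the
loss of a small part of its tree (Lemma~\ref{l:robust}). Consequently,
purchases that interfere little with an optimum produce savings beyond
those of the optimum, and these savings pay for them.

\medskip\noindent
{\bf Applications.}
Goemans and Williamson \cite{GW} gave ratio $4$ for partitioning all points
of a metric into trees, paths, or tours with exactly $q$ points each.
Choosing one tree with $q$ points is the $k$-MST problem, which admits
ratio $2$ \cite{Garg}. Part~(ii) below includes both problems and all the
cases between them.

\begin{corollary}\label{c:groups}
In a finite metric, each of the following problems admits ratio $2\rho$ for
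the total length of trees or paths on the groups, and ratio $4\rho$ for
tours. The integers $k,m,q$ are part of the input.
\begin{enumerate}[(i)]
\item Partition the points into at most $k$ groups of at most $q$ points.
\item Choose $m$ disjoint groups of exactly $q$ points.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{c:outliers}
GP2P admits ratio $\rho$ when the solution may discard the demands of any
$k$ nodes.
\end{corollary}

Zhao and Xiao \cite{ZXb} obtained constant ratios for Airport and Railway
and for multi-depot split delivery. Both problems remain approximable
under a global cardinality bound. They are defined in
Section~\ref{ss:fleet}.

\begin{corollary}\label{c:fleet}
Airport and Railway with arbitrary opening costs and at most $k$ airports
admits a constant ratio. So does multi-depot split delivery when at most
$k$ vehicles from a given list may be used.
\end{corollary}

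\section{Properties of the facility count}\label{s:properties}

\begin{definition}
For $C\subs V$, let $h(C)$ be the least size of a set $X$ of facilities in
$C$ with $b(C)+u(X)\ge0$, or $\infty$ if there is none. For $F\subs E$, let
$H(F)$ be the sum of $h(C)$ over the components $C$ of $(V,F)$.
\end{definition}

We compute $h(C)$ by opening facilities in order of decreasing capacity.
Disjoint sets satisfy
\begin{equation}\label{eq:sub}
h(C\cup C')\le h(C)+h(C').
\end{equation}
Hence adding edges cannot increase $H$. We seek a cheapest edge set with
$H(F)\le k$, and delete its cycles at the end.

We may assume that $G$ is connected, by adding edges of cost greater than
$\rho\,c(E)$. Next add all capacities to the charges of their nodes. An
optimum forest is feasible for the resulting GP2P instance. The
$(8+\epsilon)$-approximation of \cite{ZXa} therefore finds a forest of cost
at most $9\,\opt$ whose components all have finite $h$. Buy and contract
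this forest and all zero-cost edges. Contraction adds charges, collects
facilities, and does not increase the optimum. From now on, edge costs are
positive and $H(\emptyset)\le n$.

If $K$ is a union of specified disjoint sets, called its {\bf pieces}, its
{\bf gain} is
\[
g(K)=\sum_{\text{pieces }A}h(A)-h(K)\ge0.
\]
For a tree in a contracted graph, the pieces are its nodes. Buying the tree
decreases $H$ by exactly its gain.

\subsection{Losing part of a tree}

A gain of one can disappear when a tiny supply is removed. The next lemma
shows that this loss is limited once several gains are pooled.

\begin{lemma}\label{l:robust}
For each union of pieces $K$ with $g(K)\ge1$, one can compute in polynomial
time non-negative weights $p_K(A)$ on its pieces, of total at most $3$,
with the following property. Let $K_1,\dots,K_m$ be disjoint unions of this
kind with total gain $M\ge2$. From each $K_j$ delete pieces of total
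$p_{K_j}$-weight at most $1/3$. Then the union of all remaining pieces has
gain at least $M/3$.
\end{lemma}
\begin{proof}
Fix $K$ and put $g=g(K)$. Let $X_A$ consist of $h(A)$ largest facilities of
the piece $A$, and let $X=\bigcup_A X_A$. Let $X'$ consist of $h(K)$
largest facilities of $K$. Then $|X\sem X'|=|X'\sem X|+g$. Pair each
$f'\in X'\sem X$ with a distinct $f\in X\sem X'$, and let $Y$ be the $g$
unpaired members of $X\sem X'$.

Each piece makes a \emph{contribution} $b(A)+u(X_A)\ge0$, and each pair
makes a contribution $u_{f'}-u_f\ge0$. A contribution involves at most two
pieces. The sum of all contributions is
\[
S=b(K)+u(X')+u(Y)\ge u(Y)>0.
\]
Let $p_K(A)$ be $|Y\cap A|/g$ plus $1/S$ times the sum of the contributions
involving $A$. These weights sum to at most $3$.

Delete pieces of weight at most $1/3$. In each remaining piece open $X_A$.
Then replace $f$ by $f'$ for every pair whose two members remain. The
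number of open facilities is the sum of $h(A)$ over the remaining pieces.
They include the remaining part $Y'$ of $Y$, and $|Y'|\ge2g/3$. The charge
plus open capacity of the remaining pieces is the sum of the remaining
contributions, which is at least $2S/3\ge2u(Y')/3$.

Do this for every $K_j$ and take the union. The sets $Y'$ contain
$M'\ge2M/3$ facilities altogether, and $M'\ge2$ by integrality. The
$\lfloor2M'/3\rfloor$ smallest have at most two thirds of their total
capacity, so they can be closed. Finally,
$\lfloor2M'/3\rfloor\ge M'/2\ge M/3$.
\end{proof}

\subsection{One tree with a prescribed gain}

Rooted Quota Tree asks for a cheapest tree that contains a given root and
collects a given amount of node profit. It admits a deterministic
polynomial-time $(2+\epsilon)$-approximation for non-negative binary
integer profits \cite[Theorem~10]{FSS}. We use ratio $3$. Put $\al=30$.

\begin{lemma}\label{l:oracle}
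Given a root $r$ and an integer $g\ge1$, one can find in polynomial time a
tree containing $r$ with gain at least $g$, if one exists. Its cost is at
most $\al$ times the least cost of such a tree. This also holds in every
induced subgraph of a contraction of $G$.
\end{lemma}
\begin{proof}
All trees in this proof contain $r$. Let $T^*$ be a cheapest tree with gain
at least $g$. By enumeration we may assume that we know a number $L$ with
$c(T^*)\le L\le2c(T^*)$.

For any non-negative integer profits we can find a tree of cost at most
$3L$ with at least the profit of $T^*$. Indeed, binary search gives a quota
$q$ for which the Quota Tree algorithm returns a tree of cost at most $3L$,
while for $q+1$ it does not. Then $T^*$ has profit at most $q$.

\smallskip\noindent{\bf Choosing a given number of items.}
Suppose that items with integer values $w_j$, of either sign, are located
at the nodes. Suppose also that $T^*$ contains $a\ge1$ items of total value
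$W$, where $a$ is known. We find a tree of cost at most $6L$ containing $a$
items of total value at least $W$.

Let $\theta_1<\dots<\theta_m$ be the distinct values, and put
$\theta_0=-1-2\sum_j|w_j|$. For each $i$ compute a tree $T_i$ as above,
with item profits $\max\{0,w_j-\theta_i\}$. Its profit is at least
$W-a\theta_i$. Let $n_i$ count its items of value greater than $\theta_i$.
Under the profits for $\theta_0$, a set with more items always has more
profit, so $n_0\ge a$. Since $n_m=0$, some $i\ge1$ satisfies
$n_{i-1}\ge a\ge n_i$.

Take the $n_i$ items of $T_i$ with value greater than $\theta_i$. Complete
them to $a$ distinct items using items of $T_{i-1}$ with value at least
$\theta_i$. Their total value is at least $a\theta_i$ plus the profit of
$T_i$, hence at least $W$. Return a spanning tree of $T_{i-1}\cup T_i$.

\smallskip\noindent{\bf Opening and closing facilities.}
At each node $v$ open a set $X_v$ of $h(v)$ largest facilities, and put
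$s(v)=b(v)+u(X_v)\ge0$. Since $T^*$ has gain at least $g$, it has a feasible
set of facilities with exactly $g$ fewer members than are now open on it.
Thus, for some $a\ge0$, it contains a set $I$ of $a$ closed facilities and
a set $I'$ of $a+g$ open facilities with
\[
s(V(T^*))+u(I)-u(I')\ge0.
\]
Guess $a$. Find a tree of cost at most $3L$ with $s$-profit at least
$s(V(T^*))$. Find a tree of cost at most $6L$ containing $a$ closed
facilities of total capacity at least $u(I)$. Using values $-u_f$, find a
tree of cost at most $6L$ containing $a+g$ open facilities of total
capacity at most $u(I')$. In the union of the three trees, open the former
facilities and close the latter. The result is feasible, so the union has
gain at least $g$. Its cost is at most $15L\le\al c(T^*)$. Over all
guesses, return a spanning tree of the cheapest union with gain at
least~$g$.
\end{proof}

\section{From one tree to a forest}\label{s:main}

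Assume $H(\emptyset)>k$, and fix a number $B\ge\opt$. A {\bf comparison
solution} is an edge set $O$ with $c(O)\le B$ and $H(O)\le k$. Write
$\chi^O$ for its incidence vector. For $W\subs V$, let $\partial W$ be the
set of edges with exactly one end in $W$, and let $O[W]$ be the edges of
$O$ with both ends in $W$.

In a given contracted graph, apply Lemma~\ref{l:oracle} to every root and
every $g\le n$. The returned trees of cost at most $\al B$ are the
{\bf candidates}. The {\bf density} of a tree is its cost divided by its
gain. We will repeatedly use the following consequence of the lemma.
\begin{equation}\label{eq:density}
\parbox{.86\linewidth}{If the graph has a tree of cost $z\le B$ and gain
$g\ge1$, then some candidate has density at most $\al z/g$.}
\end{equation}

We take the decomposition from Zhao and Xiao, who construct it by the
primal-dual method of \cite{GW}.

\begin{lemma}[{\cite[Lemma~3]{ZXb}}]\label{l:regions}
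Let $G$ be connected, let $x\ge0$ be a rational edge vector, and let
$\delta>0$ be rational. In polynomial time one can partition $V$ into sets
$S_i$, arrange these sets as the nodes of a rooted tree, and find a
spanning tree within each $S_i$, with the following properties. Let $V_i$
be the union of $S_i$ and its descendants. Then $x(\partial V_i)<\delta$
for every $i$, and the spanning trees cost at most $2c(x)/\delta$ in total,
where $c(x)=\sum_ec_ex_e$.
\end{lemma}

The sets $V_i$ are the {\bf regions}. We use $\delta=1/38$.

\subsection{One run}\label{ss:run}

A run receives a price $\la>0$ and a vector $x\ge0$ with $c(x)\le B$. Apply
Lemma~\ref{l:regions}, and let $F_0$ be the union of the spanning trees.
Then $c(F_0)\le76B$. Start with $F=F_0$ and process the regions, children
before parents. Stage $i$ adds an edge set $E_i$ inside $V_i$.

When stage $i$ begins, $S_i$ is a component of $F$. Every other component
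meeting $V_i$ lies in a child region of $V_i$. These other components are
the pieces of the stage. The stage has two steps.

\begin{enumerate}
\item Put $D=\emptyset$. In $G[V_i\sem S_i]$ with $F\cup D$ contracted,
find a candidate of least density. If its density is at most $\la/3$, add
its edges to $D$ and repeat.

A {\bf bundle} is a component $K$ of $F\cup D$ that contains an edge of
$D$. Its gain $g(K)$ is measured relative to the pieces of the stage. Its
cost $c(K)=c(D[K])$ is at most $\la g(K)/3$. A bundle of gain one comes
from a single candidate.

\item Try $D'=D$, and also $D'=D\sem D[K]$ for each bundle $K$ of gain one.
In the latter case $K$ is {\bf cancelled}. For each $D'$, contract
$F\cup D'$ in $G[V_i]$. Try $T=\emptyset$ and every candidate $T$ rooted at
$S_i$. Among all the sets $D'\cup T$, let $E_i$ minimize
$c(E_i)+\la H(F\cup E_i)$. Add $E_i$ to $F$.
\end{enumerate}

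Let $P$ consist of the sets $E_i$ of the completed stages, together with
the current set $D$ if Step~1 is in progress. After each purchase in Step~1
and after each Step~2, {\bf interrupt} the run if $c(P)>14\al B$. An
interrupted run has $c(P)\le15\al B$. If it stops during Step~1 of stage
$i$, put $E_i=D$.

The run also defines a linear function. For a piece $A$ of stage $i$, let
$V(A)$ be the child region containing it. Put $\omega(K)=c(K)$ for a bundle
that was not cancelled, and $\omega(K)=c(E_i)$ for a cancelled bundle.
Using the weights of Lemma~\ref{l:robust}, define
\[
\ell_i(z)=c(E_i)\,z(\partial V_i)
+3\sum_{\text{bundles }K}\omega(K)
\sum_{\text{pieces }A\subs K}p_K(A)\,z(\partial V(A)).
\]
Let $\ell$ be the sum of $\ell_i$ over the stages performed. In stage $i$
we have $\sum_K\omega(K)\le2c(E_i)$, so
\begin{equation}\label{eq:small}
\ell(x)\le(1+3\cdot2\cdot3)\,\delta\,c(P)=c(P)/2.
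\end{equation}

\begin{lemma}\label{l:run}
A run that is not interrupted satisfies $H(F_0\cup P)\le k+5\al B/\la$.
For every run and every comparison solution $O$,
\begin{equation}\label{eq:run}
c(P)+\la\bigl(H(F_0\cup P\cup O)-k\bigr)\le6\al B+\ell(\chi^O).
\end{equation}
\end{lemma}

\subsection{Proof of Lemma~\ref{l:run}}

Fix a comparison solution $O$. A region is {\bf closed} if no edge of $O$
leaves it. The root region $V$ is closed. Assign each edge of $O$ to the
smallest closed region containing both its ends, and let $O_i$ be the edges
assigned to $V_i$. The sets $O_i$ partition $O$.

Consider a stage $i$ whose region is closed. Let $F$ be the edge set at its
start, and let $D$ be the set obtained when Step~1 ends or is interrupted.
Call a piece $A$ {\bf exposed} if $V(A)$ is not closed. An unexposed piece
is incident to no edge of $O_i$, so it is a component of $F\cup O_i$. A
bundle $K$ is {\bf bad} if its exposed pieces have $p_K$-weight greater than
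$1/3$, and {\bf good} otherwise. Let $\beta$ be the total cost of the bad
bundles. By the definition of $\ell_i$,
\begin{equation}\label{eq:bad}
\ell_i(\chi^O)\ge\sum_{K\text{ bad}}\omega(K).
\end{equation}

For a component $Z\subs V_i$ of $F\cup O_i\cup D$, let $\sigma(Z)$ be its
gain relative to the components of $F\cup O_i$. The sum of these gains is
\[
\sigma=H(F\cup O_i)-H(F\cup O_i\cup D).
\]
It counts the facilities that $D$ saves beyond those saved by $O_i$.

\begin{lemma}\label{l:greedy}
There is a set $D^*$, obtained from $D$ by cancelling at most one bundle of
gain one, such that
\begin{enumerate}[(i)]
\item $c(D^*)\le\la\sigma+\al c(O_i)+\beta$;
\item $H(F\cup O_i\cup D^*)=H(F\cup O_i)-\sigma$;
\item if Step~1 was completed, every component $Y\subs V_i\sem S_i$ of
$F\cup O_i\cup D^*$ has gain at most $3\al c(O_i[Y])/\la$ relative to the
components of $F\cup D^*$.
\end{enumerate}
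Parts (ii) and (iii) also hold with $D$ in place of $D^*$.
\end{lemma}
\begin{proof}
For $D$, part (ii) is the definition of $\sigma$. In part (iii), the edges
$O_i[Y]$ connect the contracted nodes of $Y$ and cost at most $B$. No
candidate of density at most $\la/3$ remains, so \eqref{eq:density} gives
the bound.

To prove (i), consider a component $Z\subs V_i$ of $F\cup O_i\cup D$. Let
$M$ be the total gain of its good bundles. They cost at most $\la M/3$.
If $M\ge2$, Lemma~\ref{l:robust} shows that the union of their unexposed
pieces has gain at least $M/3$. These pieces are components of
$F\cup O_i$, so $\sigma(Z)\ge M/3$ by \eqref{eq:sub}. The good bundles in
$Z$ then cost at most $\la\sigma(Z)$. The same bound holds if $M=0$, or if
$M=1$ and $\sigma(Z)\ge1$.

It remains to consider $M=1$ and $\sigma(Z)=0$. Let $K$ be the good bundle
in $Z$, and let $D_0$ be the part of $D$ bought before $K$. Let
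$Y_1,\dots,Y_m$ be the components of $F\cup O_i\cup D_0$ in $Z$. Measure
their gains relative to the components of $F\cup D_0$. Since
$\sigma(Z)=0$, inequality \eqref{eq:sub} implies that
\begin{equation}\label{eq:tight}
h\Bigl(\bigcup_{j\in I}Y_j\Bigr)=\sum_{j\in I}h(Y_j)
\qquad\text{for every }I\subs\{1,\dots,m\}.
\end{equation}

Suppose that some $Y_j$ disjoint from $S_i$ has positive gain. The bundle
$K$ was a candidate of least density, and its gain is one. Hence
\eqref{eq:density} gives $c(K)\le\al c(O_i[Z])$.

Otherwise $Z$ contains $S_i$. For if it did not, every $Y_j$ would have
gain zero. By \eqref{eq:tight}, the components of $F\cup D_0$ in $Z$ would
need exactly $h(Z)$ facilities. Buying $K$ would reduce this number below
$h(Z)$, contrary to \eqref{eq:sub}. So this last case occurs for at most
one $Z$. If it occurs, put $D^*=D\sem D[K]$. If it does not, put $D^*=D$.
Summing over the components $Z$ and adding the bad bundles proves (i).

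Suppose that $K$ was cancelled. Nothing changes outside $Z$. Since
$D_0\subs D^*$, each component $Y\subs Z$ of $F\cup O_i\cup D^*$ is a union
of sets $Y_j$. Thus \eqref{eq:tight} proves (ii). If $Y$ is disjoint from
$S_i$, all its sets $Y_j$ have gain zero. By \eqref{eq:tight}, $Y$ has gain
zero relative to the components of $F\cup D_0$, and therefore also relative
to those of $F\cup D^*$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:run}]
For the analysis, keep a copy of $O$, and delete $O_i$ from it when stage
$i$ is completed. Let $J$ be the union of $F_0$, the sets $E_i$ obtained so
far, and the undeleted part of this copy. Initially $H(J)\le k$. Let
$\Delta_i$ be the change in $H(J)$ during stage $i$. We claim that every
completed stage satisfies
\begin{equation}\label{eq:stage}
\la\Delta_i\le5\al c(O_i),\qquad
c(E_i)+\la\Delta_i\le5\al c(O_i)+\ell_i(\chi^O).
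\end{equation}

If $V_i$ is not closed, nothing is deleted, so $\Delta_i\le0$. Also
$\ell_i(\chi^O)\ge c(E_i)$. Both inequalities follow.

Suppose that $V_i$ is closed. No edge of $J$ leaves $V_i$ before or after
the stage. Inside $V_i$, the set $J$ agrees with $F\cup O_i$ before the
stage and with $F\cup E_i$ after it. Therefore
$\Delta_i=H(F\cup E_i)-H(F\cup O_i)$.

Let $D'$ be $D$ or $D^*$, and let $Y_0$ be the component of
$F\cup O_i\cup D'$ containing $S_i$. By Lemma~\ref{l:oracle}, Step~2 tries
a possibly empty tree $T$ of cost at most $\al c(O_i[Y_0])$ with at least
the gain of $Y_0$ relative to the components of $F\cup D'$. Parts (ii) and
(iii) of Lemma~\ref{l:greedy} give
\[
H(F\cup D'\cup T)\le H(F\cup O_i)-\sigma
+\frac{3\al}{\la}\,c(O_i\sem O_i[Y_0]).
\]
By the choice of $E_i$,
\begin{equation}\label{eq:choice}
c(E_i)+\la\Delta_i\le c(D')-\la\sigma+3\al c(O_i).
\end{equation}

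First take $D'=D$. A cancelled bundle costs at most $\la/3$, so
$c(E_i)\ge c(D)-\la/3$. Hence $\la(\Delta_i-1/3)\le3\al c(O_i)$. The
integer $\Delta_i$ is either non-positive or at most
$\frac32(\Delta_i-1/3)$. This proves the first inequality in
\eqref{eq:stage}.

If the algorithm cancelled a bad bundle, then \eqref{eq:bad} gives
$\ell_i(\chi^O)\ge c(E_i)$, and the second inequality follows from the
first. Otherwise \eqref{eq:bad} gives $\ell_i(\chi^O)\ge\beta$. Taking
$D'=D^*$ in \eqref{eq:choice} and using Lemma~\ref{l:greedy}(i), we get
$c(E_i)+\la\Delta_i\le4\al c(O_i)+\beta$. This proves \eqref{eq:stage}.

A stage interrupted in Step~1 satisfies the second inequality in
\eqref{eq:stage} with an additional $\al B$ on the right. If its region is
not closed, the argument above applies. If it is closed, then
$\Delta_i=-\sigma$, $c(D)\le c(D^*)+\al B$, and
$\ell_i(\chi^O)\ge\beta$, so Lemma~\ref{l:greedy}(i) suffices.

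At the end of an uninterrupted run, $J=F_0\cup P$. Summing the first
inequality in \eqref{eq:stage} gives the first assertion. In every run,
$J\subs F_0\cup P\cup O$ at the end, so $H(J)\ge H(F_0\cup P\cup O)$.
Summing the second inequality gives \eqref{eq:run}.
\end{proof}

\subsection{Reaching the bound $k$}

Call an edge set $R$ {\bf $\la$-close} if
\[
c(R)\le(76+14\al)B\qquad\text{and}\qquad H(R)\le k+5\al B/\la.
\]
The cost bound does not depend on $\la$. We will double the price
repeatedly, replacing the edge set each time.

\begin{lemma}\label{l:double}
Given a $(\la/2)$-close set $R$, one can find in polynomial time either a
$\la$-close set or an edge set $F^+$ with $H(F^+)\le k$ and
$c(F^+)\le(152+40\al)B$.
\end{lemma}
\begin{proof}
Let $\mathcal P$ be the convex hull of the incidence vectors of the
comparison solutions. It is nonempty since $B\ge\opt$. Given a rational
vector $x$, we either produce one of the required sets or separate $x$
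from $\mathcal P$.

The inequalities $x\ge0$ and $c(x)\le B$ are checked directly. If they
hold, perform the run of Section~\ref{ss:run}. If it is not interrupted,
$F_0\cup P$ is $\la$-close by Lemma~\ref{l:run}.

Otherwise start with $F^+=R\cup F_0\cup P$. While $H(F^+)>k$ and the
contracted graph $G/F^+$ has a candidate of density at most $\la$, add that
candidate to $F^+$. The candidates before the last have total gain less
than $H(R)-k\le10\al B/\la$. The last costs at most $\al B$. Thus
\[
c(F^+)\le(76+14\al)B+76B+15\al B+11\al B=(152+40\al)B.
\]
If $H(F^+)\le k$, return $F^+$.

Suppose that $H(F^+)>k$, and let $O$ be any comparison solution. By
\eqref{eq:density}, each component $Y$ of $F^+\cup O$ has gain at most
$\al c(O[Y])/\la$ relative to the components of $F^+$. Consequently
\[
H(F_0\cup P\cup O)\ge H(F^+\cup O)\ge H(F^+)-\al B/\la>k-\al B/\la.
\]
Substituting this into \eqref{eq:run} shows that
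\[
\ell(z)\ge c(P)-7\al B
\]
holds for every $z\in\mathcal P$. Since $c(P)>14\al B$, the right-hand side
exceeds $c(P)/2$. By \eqref{eq:small}, the vector $x$ violates the
inequality. Its coefficients have polynomial encoding length.

Given a separation oracle for a polytope with $0$--$1$ vertices, the
ellipsoid method finds a point that the oracle accepts, or proves the
polytope empty, in oracle-polynomial time \cite[Section~6.4]{GLS}. Our
procedure accepts no point, and $\mathcal P$ is nonempty. One of the
polynomially many calls must therefore produce a required set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The empty set is $(B/n)$-close, since $H(\emptyset)\le n$. Apply
Lemma~\ref{l:double} repeatedly, doubling the price. Either it returns a
feasible set, or after $O(\log n)$ applications we have a $\la$-close set
with $\la>5\al B$. Such a set is feasible because $H$ is integral. In both
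cases the cost is at most $(152+40\al)B=1352B$.

Try values of $B$ by doubling from the least edge cost up to $2c(E)$.
Abandon a value if the ellipsoid method reports an empty polytope, and
return the cheapest feasible set found. One of the values satisfies
$\opt\le B<2\,\opt$. Including the preprocessing of
Section~\ref{s:properties}, the ratio is at most $9+2\cdot1352=2713$.
\end{proof}

\section{Applications of Theorem~\ref{t:main}}\label{s:appl}

\subsection{Groups of prescribed size and outliers}

\begin{proof}[Proof of Corollary~\ref{c:groups}]
Use the complete graph of the metric, with one facility of capacity $q$ at
each point. For (i), give each point charge $-1$. Then
$h(C)=\lceil|C|/q\rceil$. For (ii), give each point charge $1-q$ and put
$k=|V|-m$. Then $h(C)=|C|-\lfloor|C|/q\rfloor$, so $H(F)\le k$ means
$\sum_C\lfloor|C|/q\rfloor\ge m$.

In either case, minimum spanning trees of the optimal groups form a
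feasible forest. Theorem~\ref{t:main} finds a feasible forest $F$ of cost
at most $\rho$ times the optimum. Double each of its trees and shortcut it
to a path. Cut each path into consecutive groups of $q$ points and at most
one smaller group. For (i) keep all groups, and for (ii) keep $m$ full
groups. The paths cost at most $2c(F)$, and closing them into tours at most
doubles this cost.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:outliers}]
Place a facility of capacity $-b(v)$ at each negative node $v$. Opening it
has the same effect on the charge of its component as discarding the demand
of $v$.
\end{proof}

\subsection{A bound on the fleet}\label{ss:fleet}

\begin{center}
\fbox{\begin{minipage}{0.96\textwidth}
\underline{\sc Multi-Depot Split Delivery with $k$ Vehicles}\\
{\em Input:} A metric, clients with positive integer demands $d_v$, a list
of vehicles of capacity $q$, each stationed at a depot, and an integer
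$k$.\\
{\em Output:} Tours of minimum total length for at most $k$ vehicles that
together deliver all demand. Each vehicle makes one tour from its depot and
delivers at most $q$ units. A demand may be split among vehicles.
\end{minipage}}
\end{center}

In Airport and Railway \cite{AAM}, the cities of a metric are partitioned
into trees with at most $q$ cities each. Every tree opens an airport at one
of its cities, and the objective is the total tree length plus opening
cost. Without the bound $k$, both problems admit polynomial-time
constant-factor approximations \cite{ZXb}. We reduce the number of vehicles
or airports in these solutions.

\begin{proof}[Proof of Corollary~\ref{c:fleet}]
For split delivery, assume that $k$ is at most the number of vehicles.
Give each client $v$ charge $-d_v$ and $k$ facilities of capacity $q$.
Shortcut the optimal tours to the clients. Each component $C$ of their
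union is served by at least $\lceil d(C)/q\rceil$ vehicles, and no vehicle
serves two components. Theorem~\ref{t:main} therefore finds a forest $F$
with
\[
c(F)\le\rho\,\opt,\qquad\sum_C\lceil d(C)/q\rceil\le k.
\]
Ignoring $k$, use \cite{ZXb} to find tours of total length $L=O(\opt)$.
By subadditivity, the components of the union of $F$ and these tours also
satisfy the second inequality.

In each such component, order the vehicles by the first visits to their
depots on a doubled spanning tree. Form a walk that traverses their tours
in this order, moving directly between consecutive depots. The walks have
total length at most $L+2(L+c(F))$. List the units of demand in the order
in which a walk delivers them. Cut the list into consecutive batches of $q$
units and at most one smaller batch. There are at most $k$ batches in all,
and prefix sums compute them in polynomial time.

Assign each batch to the vehicle that delivered its first unit. These
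vehicles are distinct, since each delivered at most $q$ consecutive units.
The vehicle follows its old tour to the first unit, follows the walk to the
last unit of the batch, and returns to its depot. The total length is at
most
\[
2\bigl(L+3L+2c(F)\bigr)=8L+4c(F)=O(\opt).
\]

For Airport and Railway, give every city unit demand and obtain $F$ in the
same way. Double the trees of the solution from \cite{ZXb} into tours based
at their airports. On each tour, list the demand of the airport city last.
A batch contains all later units of the tour on which it starts, so it
contains the airport assigned to it. Shortcut its new tour to a path on the
cities of the batch. This gives at most $k$ trees with total length
$O(\opt)$. They use a subset of the old airports, so the opening cost does
not increase.
\end{proof}

\section{Concluding remarks}

We have not optimized the constant. The problem contains Steiner Tree and
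is therefore APX-hard, but a much smaller ratio should be possible. The
cardinality bound cannot be replaced by a budget on binary facility weights
unless $P=NP$, since feasibility at a single node would then encode
Knapsack.

In {\kff} a purchased edge carries any amount of demand. If each edge
instead needs one cable for every $Q$ units of flow, we obtain the
cardinality version of the problem in \cite{ZXb}, and $Q=1$ gives
capacitated $k$-median. Our proof does not cover this model, because
Lemma~\ref{l:robust} pools spare capacity within a component at no cost.
Is there a constant ratio, independent of $Q$, that respects both the hard
capacities and the bound $k$?

\end{document}
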